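\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}[section]
\newcommand{\proof}{\medskip\noindent{\bf Proof. }}
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}\medskip}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\FRAC}{\mathrm{FRAC}}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}

\title{\bf WHEN IS THE LOV\'ASZ--SCHRIJVER SEMIDEFINITE RELAXATION OF THE
STABLE SET POLYTOPE POLYHEDRAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_+(G)$ be the relaxation of the stable set polytope of a graph $G$
obtained by applying the semidefinite procedure of Lov\'asz and Schrijver
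once to the edge constraints. We prove that $N_+(G)$ is a polytope only if
it equals the stable set polytope, as conjectured by Bianchi, Escalante,
Nasini and Tun\c{c}el. Consequently, positive semidefiniteness strengthens
the first iteration exactly when $G$ is not t-perfect. The proof shows
that, for a facet, positive semidefiniteness can be replaced by one linear
inequality. We also prove several cases of the companion conjecture on the
facets of $N_+$-perfect graphs.
\end{abstract}

\noindent
{\bf Keywords:} Lift-and-project, semidefinite programming, stable set
polytope, near-bipartite graphs

\noindent
{\bf AMS Subject Classification:} 90C22, 90C27, 90C57, 05C69

\section{Introduction}

Gr\"otschel, Lov\'asz and Schrijver (1986) proved that the theta body of a
graph is a polytope if and only if the graph is perfect, in which case it
is the stable set polytope $\STAB(G)$. This semidefinite relaxation is
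therefore either exact or not polyhedral. Lov\'asz and Schrijver (1991)
then introduced a stronger relaxation $N_+(G)$, over which one can still
optimize in polynomial time. It is exact for perfect graphs, for t-perfect
graphs and for many others. The graphs with $N_+(G)=\STAB(G)$ are called
{\em $N_+$-perfect}, or $\mathrm{LS}_+$-perfect.

Bianchi, Escalante, Nasini and Tun\c{c}el (2011, 2017) proposed an
analogous theory for $N_+(G)$, in the form of two conjectures. The first
says that $G$ is $N_+$-perfect whenever $N_+(G)$ is a polytope. The second
says that every facet of the stable set polytope of an $N_+$-perfect graph
has near-bipartite support. The progress known to us concerns special
classes of graphs. The second conjecture has been verified for near-perfect
graphs and a generalization of them (Bianchi et al.\ (2017)), for webs
(Escalante and Nasini (2014)), for line graphs (Escalante, Nasini and
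Wagler (2017)) and for claw-free graphs (Bianchi, Escalante, Nasini and
Wagler (2023)).

In this paper, we prove the first conjecture for all graphs. Our argument
resembles a device of Goemans and Tun\c{c}el (2001), who studied when the
procedure $N_+$ is stronger than its linear counterpart $N$. They write a
lifted matrix as a positive semidefinite matrix plus a perturbation which
is dominated by it, so that only the linear constraints remain to be
checked. We take as the dominating matrix a sum of lifted matrices of
points on a facet. It dominates small perturbations in all directions but
one, and hence a single linear inequality takes the place of positive
semidefiniteness. As a consequence, the question of Goemans and Tun\c{c}el
has a complete answer for the first iteration on the stable set problem:
$N_+(G)=N(G)$ if and only if $G$ is t-perfect.

We do not settle the second conjecture. We prove its conclusion for three
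families of facets, which are defined by properties of the inequality and
not by excluded subgraphs. In these results we only assume that the one
facet is valid for $N_+(G)$.

Section \ref{sec:prelim} contains the definitions and the known results
that we use. Section \ref{sec:facet} deals with facets of $N_+(K)$ for an
arbitrary cone $K$, and Section \ref{sec:poly} proves the first conjecture.
Sections \ref{sec:lemma} and \ref{sec:test} are devoted to the second one.

\section{The relaxations $N(G)$ and $N_+(G)$} \label{sec:prelim}

We index the coordinates of $\R^{n+1}$ by $0,1,\ldots,n$ and denote the
unit vectors by $e_0,\ldots,e_n$. Let $K$ be a convex cone contained in
$\{x\in\R^{n+1}: 0\le x_i\le x_0,\ i=1,\ldots,n\}$.

\begin{definition}[Lov\'asz and Schrijver (1991)]
The cone $M(K)$ consists of the symmetric matrices $Y$ of order $n+1$ such
that, for $i=1,\ldots,n$,
\[
Y_{ii}=Y_{0i},\qquad Ye_i\in K,\qquad Y(e_0-e_i)\in K .
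\]
Its positive semidefinite members form the cone $M_+(K)$. Finally,
$N(K):=\{Ye_0: Y\in M(K)\}$ and $N_+(K):=\{Ye_0:Y\in M_+(K)\}$.
\end{definition}
If $K_I$ is the cone generated by the 0-1 vectors of $K$, then
$K_I\subseteq N_+(K)\subseteq N(K)\subseteq K$.

Let $G=(V,E)$ be a graph with $V=\{1,\ldots,n\}$. The polytope $\STAB(G)$
is the convex hull of the incidence vectors of stable sets, and
\[
\FRAC(G):=\{x\in[0,1]^V: x_i+x_j\le 1 \mbox{ for all } ij\in E\}.
\]
When $K$ is generated by the vectors $(1,x)$ with $x\in\FRAC(G)$, we write
$M(G)$ and $M_+(G)$ for the two matrix cones. We let $N(G)$ and $N_+(G)$ be
the sets of $x$ for which $(1,x)$ lies in $N(K)$ and in $N_+(K)$,
respectively. Both contain $\STAB(G)$, so they have dimension $n$.

A valid inequality defines a {\em facet} of an $n$-dimensional convex set,
polyhedral or not, if the points of the set satisfying it with equality
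form a set of dimension $n-1$. To an inequality $a^Tx\le b$ we associate
the vector $s:=(b,-a)\in\R^{n+1}$. For every symmetric matrix $Z$, we then
have
\begin{equation} \label{eq:expand}
s^TZs \;=\; b\, s^TZe_0-\sum_{k\in V} a_k\, s^TZe_k .
\end{equation}
For $U\subseteq V$, we write $a(U):=\sum_{j\in U}a_j$.

We need three known results. In the first, triangles count as chordless odd
cycles, and an isolated vertex just contributes a factor $[0,1]$.

\begin{theorem}[Lov\'asz and Schrijver (1991)] \label{thm:oc}
$N(G)$ is the set of $x\in\FRAC(G)$ satisfying
$\sum_{i\in C}x_i\le (|C|-1)/2$ for every chordless odd cycle $C$.
\end{theorem}
Thus $N(G)=\STAB(G)$ exactly when $G$ is t-perfect.

\begin{theorem}[Lov\'asz and Schrijver (1991)] \label{thm:defect}
Let $a\ge 0$ and $b$ be integral, and let $a^Tx\le b$ be valid for
$\STAB(G)$. If $a^Tx\le b+\frac12$ is valid for $\FRAC(G)$, then
$a^Tx\le b$ is valid for $N(G)$.
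\end{theorem}
This is a special case of their bound on the $N$-rank of an inequality in
terms of its defect. We use it only in Theorem \ref{thm:transversal}.

\begin{lemma}[Lov\'asz and Schrijver (1991)] \label{lem:LS}
Let $a\ge 0$. If $a^Tx\le b$ is valid for $\STAB(G)$, and for
$\FRAC(G)\cap\{x:x_v=1\}$ whenever $a_v>0$, then it is valid for $N_+(G)$.
\end{lemma}

Let $G\ominus v$ be the graph obtained by deleting $v$ and its neighbors,
and let $V_v$ be its vertex set. Following Shepherd (1995), $G$ is
{\em near-bipartite} if $G\ominus v$ is bipartite for every $v$. Complete
graphs, odd holes, odd antiholes and odd wheels are examples. Let $\NB(G)$
be the polytope of all $x$ whose restriction to $U$ lies in $\STAB(G[U])$
for every near-bipartite induced subgraph $G[U]$. Since $\FRAC$ and $\STAB$
agree for bipartite graphs, Lemma \ref{lem:LS} gives
\[
\STAB(G)\subseteq N_+(G)\subseteq\NB(G).
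\]
The two conjectures read as follows.

\begin{conjecture}[Bianchi et al.\ (2017)] \label{conj:poly}
If $N_+(G)$ is a polytope, then $N_+(G)=\STAB(G)$.
\end{conjecture}

\begin{conjecture}[Bianchi et al.\ (2017)] \label{conj:nb}
If $N_+(G)=\STAB(G)$, then $\NB(G)=\STAB(G)$.
\end{conjecture}

\section{Positive semidefiniteness along a facet} \label{sec:facet}

Goemans and Tun\c{c}el (2001, Section 4) control their perturbation by
diagonal dominance. We use instead the following classical form of
domination, usually attributed to Finsler.

\begin{lemma} \label{lem:dom}
Let $Y\succeq 0$, and let $Z$ be a symmetric matrix with $u^TZu>0$ for
every nonzero $u$ in the null space of $Y$. Then $Y+\varepsilon Z\succeq 0$
for all sufficiently small $\varepsilon>0$.
\end{lemma}

\proof
The unit vectors $u$ with $u^TZu\le 0$ form a compact set which misses the
null space of $Y$. On this set, $u^TYu$ is bounded below by a positive
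constant and $u^TZu$ is bounded. For all other unit vectors, both quadratic
forms are nonnegative.
\qed

\begin{theorem} \label{thm:square}
Let $s^Tx\ge 0$ be valid for $N_+(K)$. Suppose that it holds with equality
for $n$ linearly independent vectors of $N_+(K)$, but not for all of
$N_+(K)$. Then there is a number $c\ge 0$ such that
\begin{equation} \label{eq:square}
s^TZe_0\;\ge\; c\, s^TZs \qquad\mbox{for all } Z\in M(K).
\end{equation}
\end{theorem}

\proof
Choose $Y_1,\ldots,Y_n\in M_+(K)$ such that the vectors $Y_ie_0$ are
linearly independent and orthogonal to $s$. Let $Y:=Y_1+\cdots+Y_n$. If
$Yu=0$, then $Y_iu=0$ for all $i$, because the $Y_i$ are positive
semidefinite. Hence $u$ is orthogonal to every $Y_ie_0$, and so it is a
multiple of $s$.

Let $Z\in M(K)$ satisfy $s^TZs>0$. By Lemma \ref{lem:dom}, we have
$Y+\varepsilon Z\in M_+(K)$ for some $\varepsilon>0$. Therefore
$0\le s^T(Y+\varepsilon Z)e_0=\varepsilon\, s^TZe_0$. This shows that the
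convex cone
\[
\Gamma:=\left\{(s^TZe_0,\; s^TZs): Z\in M(K)\right\}\subseteq\R^2
\]
does not meet the open quadrant $\{(p,q): p<0<q\}$.

Separating these two sets, we obtain $\alpha,\beta\ge 0$, not both zero,
such that $\alpha p\ge\beta q$ on $\Gamma$. Some $Y'\in M_+(K)$ has
$s^TY'e_0>0$. Then $Y's\ne 0$ and $s^TY's>0$, so $\Gamma$ has a point with
$q>0$. It follows that $\alpha>0$, and we take $c:=\beta/\alpha$.
\qed

Conversely, (\ref{eq:square}) implies that $s^Tx\ge0$ is valid for
$N_+(K)$. Thus, among the infinitely many inequalities $u^TYu\ge 0$, a
facet needs only the one with $u=s$. A related dimension argument underlies
the proof by Gr\"otschel et al.\ (1986) that the nontrivial facets of the
theta body are clique inequalities.

\begin{corollary} \label{cor:test}
Suppose that $K_I$ has dimension $n+1$ and that $s^Tx\ge 0$ defines a facet
of $K_I$. This inequality is valid for $N_+(K)$ if and only if the system
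\[
Z\in M(K),\qquad s^TZe_0\le -1,\qquad s^TZs\ge 1
\]
has no solution.
\end{corollary}

\proof
If the inequality is valid, then Theorem \ref{thm:square} applies, and
(\ref{eq:square}) excludes a solution. If there is no solution, then the
cone $\Gamma$ above misses the open quadrant. It has a point with $q>0$,
given by $xx^T$ for a 0-1 vector $x\in K$ outside the facet. The same
separation argument gives (\ref{eq:square}).
\qed

So, if $K$ is given by rational linear inequalities, one can decide
exactly, by linear programming, whether a given facet of $K_I$ is valid for
$N_+(K)$.

\section{Polyhedrality of $N_+(G)$} \label{sec:poly}

For the stable set problem, the constant in Theorem \ref{thm:square} can
always be chosen positive.

\begin{theorem} \label{thm:positive}
Let $a^Tx\le b$ define a facet of $N_+(G)$, and let $s=(b,-a)$. Then there
is a number $c>0$ such that $s^TZe_0\ge c\,s^TZs$ for all $Z\in M(G)$.
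\end{theorem}

\proof
Theorem \ref{thm:square} gives such a number $c\ge 0$. Suppose that it
gives $c=0$. Then $a^Tx\le b$ is valid for $N(G)$. Since
$N(G)\supseteq N_+(G)$, it defines a facet of $N(G)$. Up to a positive
factor, it is therefore one of the inequalities of Theorem \ref{thm:oc}.

If it is $x_i\ge 0$, then $s=e_i$ and $s^TZs=Z_{ii}=s^TZe_0$, so we may
take $c=1$.

Otherwise $b>0$, and $a$ is the incidence vector of a set $C$ which is a
vertex, an edge or a chordless odd cycle. For $k\in C$, the graph
$G[C]\ominus k$ has a perfect matching with $b-1$ edges (possibly none).
Hence $a^Tx\le b$ is valid for $\FRAC(G)\cap\{x:x_k=1\}$. For $Z\in M(G)$,
the column $Ze_k$ is a nonnegative multiple of a vector $(1,x)$ with $x$ in
this set, and so $s^TZe_k\ge 0$. Now (\ref{eq:expand}) gives
$s^TZs\le b\,s^TZe_0$, and we may take $c=1/b$.
\qed

\begin{theorem} \label{thm:rank}
Suppose that $x\in N_+(G)$ lies on $r$ facets of $N_+(G)$ with linearly
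independent normals. Then every $Y\in M_+(G)$ with $Ye_0=(1,x)$ has rank at
most $n+1-r$. If $r=n$, then $x$ is the incidence vector of a stable set.
\end{theorem}

\proof
Let $s$ correspond to one of these facets. By Theorem \ref{thm:positive},
\[
0=s^TYe_0\ge c\,s^TYs\ge 0
\]
with $c>0$. So $s^TYs=0$, and $Ys=0$ because $Y\succeq 0$. This gives $r$
linearly independent vectors in the null space of $Y$.

If $r=n$, then $Y$ has rank one, and therefore $Y=(Ye_0)(Ye_0)^T$. The
equation $Y_{ii}=Y_{0i}$ becomes $x_i^2=x_i$. Thus $x$ is a 0-1 vector of
$\FRAC(G)$.
\qed

We can now prove Conjecture \ref{conj:poly}.

\begin{theorem} \label{thm:main}
For every graph $G$, the set $N_+(G)$ is a polytope if and only if
$N_+(G)=\STAB(G)$.
\end{theorem}

\proof
Suppose that $N_+(G)$ is a polytope. It has dimension $n$, so each of its
vertices lies on $n$ facets with linearly independent normals. By Theorem
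\ref{thm:rank}, each vertex belongs to $\STAB(G)$. The converse is clear.
\qed

Applying this to the polytopes $N(G)$ and $\NB(G)$, both of which contain
$N_+(G)$, we get:

\begin{corollary} \label{cor:main}
For every graph $G$,
\begin{enumerate}
\item $N_+(G)=N(G)$ if and only if $G$ is t-perfect;
\item $N_+(G)=\NB(G)$ if and only if $\NB(G)=\STAB(G)$.
\end{enumerate}
\end{corollary}

The first statement may be compared with Section 6 of Goemans and
Tun\c{c}el (2001), where the equality $N_+(K)=N(K)$ is characterized for
general $K$ by a condition on dual cones.

\section{Facets certified by the Lov\'asz--Schrijver lemma}
\label{sec:lemma}

We turn to Conjecture \ref{conj:nb}. A facet of $\STAB(G)$ other than a
nonnegativity constraint has the form $a^Tx\le b$ with $a\ge0$ and $b>0$.
If its support is $U$, then it also defines a facet of $\STAB(G[U])$. If it
is valid for $N_+(G)$, then it is valid for $N_+(G[U])$, since matrices can
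be padded with zeros. It is therefore enough to study facets with full
support.

For the rest of the paper, $a^Tx\le b$ defines a facet of $\STAB(G)$ and
$a_v>0$ for all $v\in V$. A {\em root} is a stable set $S$ with $a(S)=b$.
Let $\cR$ be the family of roots, and let $\cR_v$ consist of those
containing $v$. The incidence vectors of the roots span $\R^V$. We also
regard $x_v$ as a function on $\cR$, namely the indicator function of
$\cR_v$. These $n$ functions are linearly independent, and every affine
relation among them is a multiple of $a^Tx=b$. In particular, the families
$\cR_v$ are nonempty and distinct, and $\cR_v\ne\cR$ if $n\ge2$.

Lemma \ref{lem:LS} is the usual way of showing that an inequality is valid
for $N_+(G)$. Its hypothesis concerns only one objective function on each
graph $G\ominus v$, so it appears to be weaker than near-bipartiteness. We
show that for facets it is not. The counting argument is that of de Bruijn
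and Erd\H{o}s (1948), which also appears in the work of Lehman (1990).

\begin{theorem} \label{thm:converse}
The facet $a^Tx\le b$ is valid for $\FRAC(G)\cap\{x:x_v=1\}$ for every
$v\in V$ if and only if $G$ is near-bipartite.
\end{theorem}

\proof
The ``if'' part holds because $\FRAC$ and $\STAB$ agree for bipartite
graphs. We prove the converse in three steps.

\medskip\noindent
{\em Step 1: counting roots.}
Let $H_v$ be the graph on $V_v$ formed by those edges of $G\ominus v$ which
meet every root in $\cR_v$. Let $h_v$ be its number of components. By
hypothesis, each $S\setminus\{v\}$ with $S\in\cR_v$ maximizes $a^Tx$ over
$\FRAC(G\ominus v)$. As $a>0$, complementary slackness shows that every
vertex of $V_v$ is on an edge of $H_v$ or belongs to all roots in $\cR_v$.
A component of $H_v$ with at least one edge is bipartite, and each root in
$\cR_v$ meets it in one of its two color classes. Consequently,
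$|S|\ge 1+h_v$ for all $S\in\cR_v$, and the incidence vectors of $\cR_v$
lie in an affine space of dimension at most $h_v$.

Let $\cB$ be any family of $n$ linearly independent roots. Then
$|\cB\cap\cR_v|\le 1+h_v$, and
\[
n=\sum_{v\in V}\ \sum_{S\in\cB\cap\cR_v}\frac1{|S|}
\;\le\;\sum_{v\in V}\frac{|\cB\cap\cR_v|}{1+h_v}\;\le\; n .
\]
So equality holds throughout. In particular, $|\cB\cap\cR_v|$ does not
depend on $\cB$. A root outside $\cB$ could be exchanged for some member of
$\cB$, and this would change one of these numbers. Hence $\cB=\cR$, and
\begin{equation} \label{eq:regular}
|\cR_v|=|S|=1+h_v\qquad\mbox{for all } v\in V,\ S\in\cR_v .
\end{equation}
The affine hull of $\cR_v$ thus has dimension $h_v$. It follows that every
component of $H_v$ has an edge and that both of its color classes occur. By
(\ref{eq:regular}), these classes are single vertices, so $H_v$ is a
perfect matching of $G\ominus v$. For each edge $ij$ of $H_v$, the vector
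$e_i-e_j$ is parallel to the affine hull of $\cR_v$. Hence $a_i=a_j$.

\medskip\noindent
{\em Step 2: exchanges.}
Call two roots {\em adjacent} if one is obtained from the other by
replacing one vertex with another. We claim that $\cR_v$ induces a tree.

Let $S,S'\in\cR_v$ be distinct, and let $i_1j_1,\ldots,i_mj_m$ be the edges
of $H_v$ on which they differ, with $i_p\in S$ and $j_p\in S'$. Suppose
that every $j_p$ has a neighbor $i_q$ with $q\ne p$. Then $G\ominus v$ has
an even cycle in which every second edge belongs to $H_v$. Each root in
$\cR_v$ contains half of the vertices of this cycle and so meets all its
edges. The whole cycle then lies in the matching $H_v$, which is absurd.
Hence $(S\setminus\{i_p\})\cup\{j_p\}$ is stable for some $p$. It is a root
in $\cR_v$, adjacent to $S$ and closer to $S'$. So $\cR_v$ is connected.

A cycle in $\cR_v$ would exchange the ends of some edge of $H_v$ twice.
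This would give a linear dependence among the roots, and the claim follows.

\medskip\noindent
{\em Step 3: the trees are paths.}
Fix $q\ge 2$. By (\ref{eq:regular}), the number $m_q$ of roots of size $q$
equals the number of vertices $v$ with $1+h_v=q$. Each of the corresponding
$m_q$ trees has $q-1$ edges, and each adjacent pair of roots of size $q$
lies in $q-1$ of these trees. So there are exactly $m_q$ such pairs.

A root $S$ of size $q$ has a neighbor $S'$. If $S\setminus S'=\{w\}$, then
$S$ has a second neighbor in the tree $\cR_w$. By the count above, every
root of size $q$ has exactly two neighbors.

Thus each $\cR_v$ is a path with $h_v$ edges. Along this path, every edge
of $H_v$ is exchanged at least once, and hence exactly once. The two roots
at its ends therefore cover $V_v$, and $G\ominus v$ is bipartite.
\qed

\section{Other facets valid for $N_+(G)$} \label{sec:test}

In this section, we assume that the facet $a^Tx\le b$ is valid for
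$N_+(G)$. It then defines a facet of $N_+(G)$, and we fix $c>0$ as in
Theorem \ref{thm:positive}. Taking $Z=e_0e_0^T$ shows that $cb\le 1$. We
draw conclusions by perturbing the moment matrix of the roots.

\begin{definition}
Let $t\ge2$. A {\em $t$-test matrix} is a symmetric matrix $Z$ with
$Z_{00}=t$, $Z_{0k}=Z_{kk}=1$ and $0\le Z_{kj}\le 1$ for $k,j\in V$, such
that the following hold for every $ij\in E$ and every $k\notin\{i,j\}$:
\begin{itemize}
\item[(i)] $Z_{ij}=0$;
\item[(ii)] $Z_{ki}+Z_{kj}\le 1$ if $\cR_k\subseteq\cR_i\cup\cR_j$;
\item[(iii)] $Z_{ki}+Z_{kj}\ge 3-t$ if $\cR_i\cup\cR_j\cup\cR_k=\cR$.
\end{itemize}
The {\em surplus} of row $k$ is $\sigma_k:=\sum_{j\in V}a_jZ_{kj}-b$.
\end{definition}

\begin{lemma} \label{lem:test}
Every $t$-test matrix satisfies
\[
c\sum_{k\in V}a_k\sigma_k\;\le\;(1-cb)\,(bt-a(V)).
\]
\end{lemma}

\proof
Let $Y$ be the sum of the matrices $(1,x)(1,x)^T$ over the incidence
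vectors $x$ of the roots. Then $Y\in M(G)$ and $Ys=0$.

The inequalities defining $M(G)$ have the form $u^TYw\ge 0$, where $u$ is
$e_k$ or $e_0-e_k$, and $w$ is $e_j$, $e_0-e_j$, or $e_0-e_i-e_j$ with
$ij\in E$. A test matrix $Z$ satisfies all of them, except possibly those
with $w=e_0-e_i-e_j$ and $k\notin\{i,j\}$. Conditions (ii) and (iii) say
that $Z$ satisfies these too whenever they are tight for $Y$. Hence
$Y+\varepsilon Z\in M(G)$ for some $\varepsilon>0$, and we obtain
$s^TZe_0\ge c\,s^TZs$. Now use (\ref{eq:expand}), with $s^TZe_0=bt-a(V)$
and $s^TZe_k=-\sigma_k$.
\qed

To bound surpluses, we use a known fact in the spirit of Hajnal (1965) and
of Nemhauser and Trotter (1975). We include a proof.

\begin{lemma} \label{lem:half}
Let $H$ be a graph with vertex set $W$ and positive weights $a$. If no
vertex belongs to all stable sets of maximum weight, then
$\max\{a^Tx:x\in\FRAC(H)\}=a(W)/2$.
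\end{lemma}

\proof
Write $\partial I$ for the set of neighbors of a stable set $I$. We first
show that $a(\partial I)\ge a(I)$. Otherwise, let $I$ be a minimal
counterexample. Choose a stable set $S$ of maximum weight with
$I\not\subseteq S$, and let $J:=I\cap S$. Since $S$ misses $\partial J$,
\[
a(S\cap\partial I)\le a(\partial I)-a(\partial J)<a(I)-a(J).
\]
So the stable set $(S\setminus\partial I)\cup I$ is heavier than $S$, a
contradiction.

Let $x\in\FRAC(H)$ and $0<\tau<\frac12$. The set $I_\tau:=\{j:x_j>1-\tau\}$
is stable, and $\partial I_\tau$ is contained in $J_\tau:=\{j:x_j<\tau\}$.
Therefore
\[
a^Tx=\frac{a(W)}2+\int_0^{1/2}\left(a(I_\tau)-a(J_\tau)\right)d\tau
\le\frac{a(W)}2 .
\]
Equality holds when all coordinates are $\frac12$.
\qed

In particular, $a(V)>2b$ if $G$ is not complete. Otherwise, the inequality
would be valid for $\FRAC(G)$ and would define a facet of it.

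Call two distinct vertices $j,k$ {\em nested} if one of $\cR_j$ and $\cR_k$
contains the other. Let $Z^t$ be the matrix with $Z^t_{00}=t$ and
$Z^t_{0k}=Z^t_{k0}=Z^t_{kk}=1$, whose other entries are $0$ on the edges
and $\frac12$ on the nonedges of $G$. It satisfies (i) and (ii).

\begin{lemma} \label{lem:finish}
Suppose that no two vertices are nested. Suppose also that, for some
$t\ge2$, the matrix $Z^t$ satisfies (iii) and $(1-cb)(bt-a(V))\le 0$. Then
$G$ is near-bipartite.
\end{lemma}

\proof
The sets $S\setminus\{k\}$ with $S\in\cR_k$ are the stable sets of maximum
weight in $G\ominus k$, and they have no common vertex. By Lemma
\ref{lem:half}, the surplus of row $k$ of $Z^t$ is
\[
\sigma_k=a_k+\frac{a(V_k)}2-b=\max\{a^Tx: x\in\FRAC(G),\ x_k=1\}-b\ge 0 .
\]
Lemma \ref{lem:test} forces $\sigma_k=0$ for all $k$, and Theorem
\ref{thm:converse} applies.
\qed

Let $ij\in E$ and $k\notin\{i,j\}$. We call an identity $x_i=x_k(1-x_j)$ on
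$\cR$ a {\em product relation of the first kind}, and an identity
$x_j=(1-x_i)(1-x_k)$ on $\cR$ a {\em product relation of the second kind}.

\begin{theorem} \label{thm:product}
Let $a^Tx\le b$ be a facet of $\STAB(G)$ with full support which is valid
for $N_+(G)$. Suppose that it has no product relation of the first kind.
Suppose also that $a(V)>\frac52 b$, or that it has no product relation of
the second kind. Then $G$ is near-bipartite.
\end{theorem}

\proof
We may assume that $G$ is not complete. Let $t:=\frac52$ if
$a(V)>\frac52b$, and $t:=2$ otherwise. In both cases $bt<a(V)$. For
distinct $k,j\in V$, define
\[
Z_{kj}:=\left\{\begin{array}{ll}
0 & \mbox{if } \cR_k\cap\cR_j=\emptyset,\\
1 & \mbox{if $k$ and $j$ are nested},\\
\frac12 & \mbox{otherwise.}
\end{array}\right.
\]
We check that this gives a $t$-test matrix. Condition (i) is clear.

For (ii), we may assume that $\cR_k$ meets both of the disjoint families
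$\cR_i$ and $\cR_j$, so that it is contained in neither. If it contained
one of them, say $\cR_i$, we would have $x_i=x_k(1-x_j)$. Hence
$Z_{ki}=Z_{kj}=\frac12$.

For (iii), there are three cases. If $\cR_k$ meets both $\cR_i$ and
$\cR_j$, then $Z_{ki}+Z_{kj}\ge 1$. If it meets only one, say $\cR_i$, then
$x_j=(1-x_i)(1-x_k)$. In that case $t=\frac52$ by hypothesis, and
$Z_{ki}\ge\frac12$ suffices. If it meets neither, then $x_i+x_j+x_k=1$ on
$\cR$. Then $G$ is a triangle, which we have excluded.

Let $U_k$ and $C_k$ be the union and the intersection of the roots in
$\cR_k$. The sets $S\setminus C_k$ with $S\in\cR_k$ are stable sets of
maximum weight in $G[U_k\setminus C_k]$, and they have no common vertex.
Lemma \ref{lem:half} gives $a(U_k\setminus C_k)/2\ge b-a(C_k)$. Row $k$ of
$Z$ equals $1$ on $C_k$ and is at least $\frac12$ on $U_k\setminus C_k$. So
$\sigma_k\ge0$, and Lemma \ref{lem:test} forces $\sigma_k=0$ for all $k$.

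If $\cR_j\subseteq\cR_k$ with $j\ne k$, then $j\in U_k\setminus C_k$ and
$Z_{kj}=1$, which would give $\sigma_k>0$. Hence no two vertices are
nested. It follows that $Z^t\ge Z$ entrywise, so $Z^t$ satisfies (iii).
Lemma \ref{lem:finish} completes the proof.
\qed

Our last theorem allows product relations of both kinds. Let $\cF$ be a
nonempty family of roots with union $U$. A {\em transversal} of $\cF$ is a
set $T\subseteq U$ which meets every member of $\cF$ in exactly one vertex.
We call $\cF$ {\em decomposable} if there are transversals $T$ and weights
$\lambda_T>0$ with $\sum_{T\ni j}\lambda_T=a_j$ for all $j\in U$. Summing
over the vertices of a root shows that $\sum_T\lambda_T=b$. A nonempty
subfamily of a decomposable family is decomposable.

\begin{theorem} \label{thm:transversal}
Let $a^Tx\le b$ be a facet of $\STAB(G)$ with full support which is valid
for $N_+(G)$. If $\cR\setminus\cR_v$ is decomposable for every $v\in V$,
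then $G$ is near-bipartite.
\end{theorem}

\proof
We may assume that $G$ is not complete. Scale the inequality so that the
entries of $s$ are relatively prime integers, and let
$\delta:=a(V)-2b\ge1$. If $\delta=1$, then the inequality is valid for
$N(G)$, by Lemma \ref{lem:half} and Theorem \ref{thm:defect}. In that case
$G$ is a chordless odd cycle by Theorem \ref{thm:oc}, and we are done. So
let $\delta\ge2$.

Every vertex $k$ has a neighbor $v$, since an isolated vertex would be in
all roots. Then $\cR_k\subseteq\cR\setminus\cR_v$, so $\cR_k$ is
decomposable. We fix a decomposition of each $\cR_k$.

\medskip\noindent
{\em Step 1: we show that $cb=1$.}
Let $L$ be the group of functions on $\cR$ of the form
$f=m_0+\sum_j m_jx_j$ with integer coefficients. Two representations of $f$
differ by an integer multiple of $s$. Hence
\[
\eta(f):=2m_0+\sum_{j\in V}m_j \pmod\delta
\]
is well defined. For $k,j\in V$, let $Z_{kj}$ be $0$ or $1$ if $x_kx_j$
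belongs to $L$ and $\eta(x_kx_j)$ is $0$ or $1$, respectively. Let
$Z_{kj}:=\frac12$ in all other cases. Then $Z_{kk}=1$, and (i) holds.

In the situations of (ii) and (iii), the function $x_kx_i+x_kx_j$ equals
$x_k$ and $x_i+x_j+x_k-1$, respectively. Both lie in $L$ and have $\eta=1$.
Thus $Z_{ki}$ and $Z_{kj}$ are either $0$ and $1$ in some order, or both
$\frac12$. Their sum is $1$, and we have a $2$-test matrix.

If $T$ is a transversal of $\cR_k$, then $\sum_{j\in T}x_kx_j=x_k$. So if
all but one of the entries $Z_{kj}$ with $j\in T$ are $0$, the remaining
one is $1$. Hence $\sum_{j\in T}Z_{kj}\ge1$. Since $Z_{kj}=0$ when no root
contains both $k$ and $j$, the decomposition of $\cR_k$ gives
\begin{equation} \label{eq:surplus}
\sigma_k=\sum_T\lambda_T\Bigl(\sum_{j\in T}Z_{kj}-1\Bigr)\ge 0 .
\end{equation}
By Lemma \ref{lem:test}, $(1-cb)\delta\le0$. Therefore $cb=1$.

\medskip\noindent
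{\em Step 2: a second test matrix.}
We repeat the construction with the subgroup $L_0$ of functions
$\sum_j m_jx_j$ and with the integer-valued map $\eta(f):=\sum_jm_j$. This
map is well defined because the $x_j$ are linearly independent. From now
on, $Z$ denotes the resulting matrix, with $t=3$. Conditions (i) and (ii)
and relation (\ref{eq:surplus}) hold as before, and (iii) is trivial. As
$cb=1$, Lemma \ref{lem:test} forces all surpluses to vanish. Thus
\begin{equation} \label{eq:one}
\sum_{j\in T}Z_{kj}=1
\end{equation}
for every $k$ and every $T$ in the decomposition of $\cR_k$.

\medskip\noindent
{\em Step 3: no two vertices are nested.}
Suppose that $\cR_k\subseteq\cR_l$ with $k\neq l$. Some root contains both
vertices, so $a_l<b$. Choose a linear functional $\pi$ on the real
functions on $\cR$ with $\pi(x_l)=1$ and $\pi(x_j)=0$ for $j\ne l$. It is
integral on $L_0$, and $\pi(1)=a_l/b$. Let $\varphi_j\in[0,1)$ be the
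fractional part of $\pi(x_lx_j)$. We estimate $\sum_ja_j\varphi_j$ in two
ways.

First, let $T$ belong to the decomposition of $\cR_l$. If $\varphi_j\ne0$,
then $x_lx_j\notin L_0$ and $Z_{lj}=\frac12$. By (\ref{eq:one}), this
happens for at most two $j\in T$. Moreover, $\sum_{j\in T}\varphi_j$ is an
integer, because $\sum_{j\in T}\pi(x_lx_j)=1$. Hence
$\sum_{j\in T}\varphi_j\le1$. If $T$ contains $k$ or $l$, this sum is $0$,
by (\ref{eq:one}) and $Z_{lk}=Z_{ll}=1$. No transversal contains both $k$
and $l$, and $\varphi_j=0$ if $j$ is in no root of $\cR_l$. Therefore
\[
\sum_{j\in V}a_j\varphi_j\le b-a_l-a_k .
\]

Next, let $T$ belong to a decomposition of $\cR\setminus\cR_l$. Then
$l\notin T$ and $\sum_{j\in T}(1-x_l)x_j=1-x_l$. Applying $\pi$, we get
\[
\sum_{j\in T}\pi(x_lx_j)=1-\frac{a_l}b\in(0,1),
\]
and so $\sum_{j\in T}\varphi_j\ge 1-a_l/b$. The weights of the
decomposition add up to $b$. Therefore
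\[
\sum_{j\in V}a_j\varphi_j\ge b-a_l .
\]
The two estimates contradict $a_k>0$.

Hence no two vertices are nested, and Lemma \ref{lem:finish} applies with
$t=3$.
\qed

\subsection{Example 1: A five-cycle and one more vertex}

Take a cycle on $1,\ldots,5$, and join a vertex $6$ either to $1,2,3$ or to
$1,2,3,4$. These are the smallest graphs which are not $N_+$-perfect; see
Lipt\'ak and Tun\c{c}el (2003) and Escalante, Montelar and Nasini (2006).

In both graphs, $\sum_ix_i\le2$ defines a facet whose roots are the
nonedges. There is no product relation of the first kind, and
$a(V)=6>\frac52b$. Since $G\ominus5$ is a triangle, Theorem
\ref{thm:product} confirms that this facet is not valid for $N_+(G)$. By
Theorem \ref{thm:main}, $N_+(G')$ is not a polytope for any graph $G'$
containing one of these two graphs as an induced subgraph.

\subsection{Example 2: Vertex-transitive and partitionable graphs}

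Let $G$ be vertex-transitive with stability number $\alpha<2n/5$, and
suppose that $\sum_ix_i\le\alpha$ defines a facet. The families $\cR_v$ are
distinct and have equal size, so there is no product relation of the first
kind. Thus Theorem \ref{thm:product} can be used.

Now let $G$ be partitionable. This means that $n=\alpha\omega+1$ with
$\alpha,\omega\ge2$, and that each $G-v$ can be partitioned into $\alpha$
cliques of size $\omega$ and also into $\omega$ stable sets of size
$\alpha$. Then $\sum_ix_i\le\alpha$ defines a facet (Bland, Huang and
Trotter (1979)). The $\alpha$ cliques are transversals of
$\cR\setminus\cR_v$, so Theorem \ref{thm:transversal} can be used.

In both classes, the inequality $\sum_ix_i\le\alpha$ is valid for $N_+(G)$
if and only if $G$ is near-bipartite. In particular, Conjecture
\ref{conj:nb} holds for these graphs.

\subsection{Example 3: The remaining obstacle}

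Theorems \ref{thm:product} and \ref{thm:transversal} both pass from
(\ref{eq:square}) to the hypothesis of Lemma \ref{lem:LS}. This step can
fail for an inequality which is not a facet. Take a triangle on $1,2,3$, a
vertex $4$ adjacent only to $1$, and an isolated vertex $5$. Consider
\[
a^Tx:=2x_1+x_2+x_3+x_4+x_5\le3 .
\]
Modulo the equations $x_i^2=x_i$, and $x_ix_j=0$ for $ij\in E$, we have
\[
\tfrac12\,(a^Tx)(3-a^Tx)=x_5(1-x_1-x_4)+x_4(1-x_2-x_3)+(x_1+x_2+x_3)(1-x_5).
\]
Hence (\ref{eq:square}) holds with $c=\frac13$. However, the point
$(\frac12,\frac12,\frac12,\frac12,1)$ of $\FRAC(G)$ violates the
inequality. The tight stable sets satisfy the product relation
$x_4=x_5(1-x_1)$.

We do not know whether this can happen for a facet. By our results, a
counterexample to Conjecture \ref{conj:nb} must have a facet which, on its
support, fails the hypothesis of Lemma \ref{lem:LS}, has a product
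relation, and has a vertex $v$ for which $\cR\setminus\cR_v$ is not
decomposable.

\begin{center}
{\bf References}
\end{center}
{\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bianchi, S., M. Escalante, G. Nasini and L. Tun\c{c}el (2011).
Near-perfect graphs with polyhedral $N_+(G)$.
{\em Electron. Notes Discrete Math.} {\bf 37} 393--398.

Bianchi, S., M. Escalante, G. Nasini and L. Tun\c{c}el (2017).
Lov\'asz--Schrijver SDP-operator, near-perfect graphs and near-bipartite
graphs. {\em Math. Prog.} {\bf 162} 201--223.

Bianchi, S., M. Escalante, G. Nasini and A. Wagler (2023).
Lov\'asz--Schrijver PSD-operator and the stable set polytope of claw-free
graphs. {\em Discrete Appl. Math.} {\bf 332} 70--86.

Bland, R. G., H.-C. Huang and L. E. Trotter (1979).
Graphical properties related to minimal imperfection.
{\em Discrete Math.} {\bf 27} 11--22.

de Bruijn, N. G. and P. Erd\H{o}s (1948). On a combinatorial problem.
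{\em Indag. Math.} {\bf 10} 421--423.

Escalante, M., M. S. Montelar and G. Nasini (2006).
Minimal $N_+$-rank graphs: Progress on Lipt\'ak and Tun\c{c}el's
conjecture. {\em Oper. Res. Lett.} {\bf 34} 639--646.

Escalante, M. and G. Nasini (2014).
Lov\'asz and Schrijver $N_+$-relaxation on web graphs.
{\em Lecture Notes in Comput. Sci.} {\bf 8596} 221--229.

Escalante, M., G. Nasini and A. Wagler (2017).
Characterizing $N_+$-perfect line graphs.
{\em Int. Trans. Oper. Res.} {\bf 24} 325--337.

Goemans, M. X. and L. Tun\c{c}el (2001).
When does the positive semidefiniteness constraint help in lifting
procedures? {\em Math. Oper. Res.} {\bf 26} 796--815.

Gr\"otschel, M., L. Lov\'asz and A. Schrijver (1986).
Relaxations of vertex packing.
{\em J. Combin. Theory Ser. B} {\bf 40} 330--343.

Hajnal, A. (1965). A theorem on $k$-saturated graphs.
{\em Canad. J. Math.} {\bf 17} 720--724.

Lehman, A. (1990). The width-length inequality and degenerate projective
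planes. In {\em Polyhedral Combinatorics}, DIMACS Series {\bf 1} 101--105.

Lipt\'ak, L. and L. Tun\c{c}el (2003).
The stable set problem and the lift-and-project ranks of graphs.
{\em Math. Prog.} {\bf 98} 319--353.

Lov\'asz, L. and A. Schrijver (1991).
Cones of matrices and set-functions and 0-1 optimization.
{\em SIAM J. Optim.} {\bf 1} 166--190.

Nemhauser, G. L. and L. E. Trotter (1975).
Vertex packings: Structural properties and algorithms.
{\em Math. Prog.} {\bf 8} 232--248.

Shepherd, F. B. (1995). Applying Lehman's theorems to packing problems.
{\em Math. Prog.} {\bf 71} 353--367.
\par}

\end{document}
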